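\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{\it Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{{\rm T}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}

\title{Optimal Subspace Approximation via Greedy Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine the optimal trade-off between dimension and accuracy for polynomial-time $\ell_p$ subspace approximation, $2<p\le\infty$. Let $P\subset\R^N$ consist of $M$ points. For $p<\infty$ and any $s\ge0$, a deterministic algorithm finds an $(n+s)$-dimensional affine subspace whose fit to $P$ is within a factor $(1+\epsilon)\sup_{j\ge1}(\E\chi_j^p)^{1/p}/\sqrt{j+s}$ of the best $n$-dimensional fit. Here $\chi_j$ is the length of a standard Gaussian vector in $\R^j$. Every constant below this supremum is NP-hard to achieve. In particular, $\lceil p/2\rceil-1$ extra dimensions suffice to match the best $n$-dimensional fit with no loss at all, and fewer do not. For $p=\infty$ we obtain the factor $\sqrt{x/(1-e^{-x})}$, where $x=2\ln(2M)/(s+1)$. This is optimal up to $1+o(1)$ for all $s=O(\log M)$, unless NP has quasi-polynomial-time algorithms. The case $s=0$ closes the gaps between the known upper and lower bounds for $\ell_p$ subspace approximation and for the outer radii of point sets. We also give an $\tilde O(MN^2)$-time method which lowers the embedding dimension of Iwen and Krahmer from $O(n\log M)$ to $2n$.
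\end{abstract}

\section{Introduction}

The subspace approximation problem asks for an $n$-dimensional affine subspace $\mathcal A\subset\R^N$ which passes close to given points $P=\{{\bf p}_1,\dots,{\bf p}_M\}\subset\R^N$. The fit of $\mathcal A$ is
\[
d^{(p)}(P,\mathcal A):=\Big(\sum_{i=1}^M\|{\bf p}_i-\Pi_{\mathcal A}{\bf p}_i\|_2^p\Big)^{1/p},
\]
with a maximum when $p=\infty$. We write $d_n^{(p)}(P)$ for the best fit of any $n$-dimensional affine subspace. For $p=2$ the problem is solved by the singular value decomposition. For $p>2$ it is NP-hard, and so an efficient algorithm has to concede either some accuracy or some dimensions. We say that an algorithm \textit{has factor $C$ with $s$ extra dimensions} if, for all $P$ and $n$, it returns an $(n+s)$-dimensional affine subspace $\mathcal A$ with $d^{(p)}(P,\mathcal A)\le C\cdot d_n^{(p)}(P)$.

Iwen and Krahmer \cite{IK} showed that a greedy sequence of least-squares fits gives a near-best fit of dimension $O(n\log M)$. Our goal is to find out exactly how much accuracy each extra dimension buys. The answer is given by the constants
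\begin{equation}\label{eq:rho}
\rho_{p,s}:=\sup_{j\ge1}\frac{(\E\chi_j^p)^{1/p}}{\sqrt{j+s}}\quad(2<p<\infty),
\qquad
\rho_{\infty,s}:=\sqrt{\frac{x}{1-e^{-x}}}\quad\text{with } x=\frac{2\ln(2M)}{s+1},
\end{equation}
where $\chi_j$ denotes the Euclidean norm of a standard Gaussian vector in $\R^j$.

\subsection{Results and Previous Work for the $p=\infty$ Case}

The numbers $d_n^{(\infty)}(P)$ are the outer radii of $P$. Building on the hyperplane case \cite{NRT}, Varadarajan, Venkatesh, Ye and Zhang \cite{VVYZ} gave a randomized algorithm with factor $\sqrt{12\log M}$ and no extra dimensions. They also ruled out the factor $(\log M)^{c}$, for some constant $c>0$, unless NP has quasi-polynomial-time algorithms. We are not aware of a stronger lower bound. At the other end of the trade-off, the rank bounds for fair principal component analysis in \cite{TSSMV} show that $O(\sqrt M)$ extra dimensions remove the loss in accuracy.

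We give a deterministic polynomial-time algorithm with factor $\rho_{\infty,s}$ for every $s$ (Theorem~\ref{thm:inf}). Under the same complexity assumption as in \cite{VVYZ}, we then rule out the factor $(1-\epsilon)\rho_{\infty,s}$ for every $s=O(\log M)$ (Theorem~\ref{thm:hardinf}). Hence the approximation threshold of the outer radii is $(1+o(1))\sqrt{2\ln M}$, including the leading constant. Furthermore, $\Theta(\epsilon^{-1}\log M)$ extra dimensions are necessary and sufficient for a fixed factor $1+\epsilon\le2$.

\subsection{Dimensionality Reduction Results and Previous Work}

Now let $2<p<\infty$, and put $\gamma_p:=(\E\chi_1^p)^{1/p}$. Without extra dimensions, Deshpande, Tulsiani and Vishnoi \cite{DTV} obtain the factor $\gamma_{2\lceil p/2\rceil}\sqrt{2-1/(N-n)}$ by rounding a convex relaxation. They show that this relaxation has a gap of at least $\gamma_p$ on Gaussian data. Guruswami, Raghavendra, Saket and Wu \cite{GRSW} prove that every factor below $\gamma_p$ is NP-hard. This leaves a gap of about $\sqrt2$ for general $n$.

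Dimensionality reduction methods return a larger subspace which contains a near-best $n$-dimensional one. The method of \cite{IK} uses $O(n\log M)$ dimensions and loses a factor $O(\log^{1/p}M)$. Sampling methods lose only a factor $1+\epsilon$, but use many more dimensions: for fixed $\epsilon$ the bound is $\tilde O(n^{p+3})$ in \cite{DV}, and $\tilde O(n^{p/2})$ via the coresets of \cite{WY,LMW}.\footnote{The notation $\tilde O(\cdot)$ suppresses polylogarithmic factors.}

Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial-time algorithm with factor $(1+\epsilon)\rho_{p,s}$ for every $s\ge0$. Theorem~\ref{thm:hardp} shows that every factor below $\rho_{p,s}$ is NP-hard. Since $\rho_{p,0}=\gamma_p$, the gap of $\sqrt2$ disappears. Once $s\ge p/2-1$ the algorithm has factor exactly $1$. For example, when $p=4$ it finds an $(n+1)$-dimensional subspace which fits $P$ at least as well as every $n$-dimensional one. In general, the resulting subspace of dimension $n+\lceil p/2\rceil-1$ contains an $n$-dimensional subspace whose fit is within $\sqrt2$ of the optimum.

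We use the relaxation of \cite{VVYZ,DTV}, and the new ingredient is its rounding. Gaussian rank reduction \cite{SYZ} does not produce orthogonal projections. We instead move the fractional solution to a projection in small steps, as in the random walks of discrepancy theory \cite{Bansal,LM}, and spend its surplus trace at exactly the rate that Gaussian data would require. Sharp constants built from Gaussian moments are also known for other objectives, such as the rank-constrained Grothendieck problem \cite{BOV} and determinant scores of subspaces \cite{Per}.

The optimal algorithms run in polynomial time, but not in nearly linear time. We therefore add a simple $O(MN^2\log M)$-time method for symmetric $P$, with factor $2\sqrt{1+n/(s+1)}$ for all $2<p\le\infty$ (Theorem~\ref{thm:fast}). At the price of a logarithm in the deterministic runtime, it removes the dependence on $M$ from the dimension and accuracy bounds of \cite{IK}, including their factor $O(\sqrt{n\log M})$ for $p=\infty$.

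\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. The rounding method and the dimensionality reduction theorems are developed in Section~\ref{sec:red}, and Section~\ref{sec:inf} treats $p=\infty$. The matching lower bounds are proved in Section~\ref{sec:hard}.

\section{Preliminaries: Notation and Setup}\label{sec:prelim}

The eigenvalues of a symmetric matrix $Z$ are written $\lambda_1(Z)\ge\lambda_2(Z)\ge\cdots$, and $\preceq$ is the positive semidefinite order. The orthogonal projection onto an affine subspace $\mathcal A$ is $\Pi_{\mathcal A}$. Points of $P$ may be repeated, and $P$ is \textit{symmetric} if $P=-P$, counting multiplicities. In that case ${\bf a}\mapsto d^{(p)}(P,\mathcal S+{\bf a})$ is convex and even for each linear subspace $\mathcal S$, so only linear subspaces need to be considered.

We assume that $n\ge1$, that $n+s<N$, and that $d_n^{(p)}(P)>0$; if the last condition fails, the affine hull of $P$ gives an exact fit. Inputs are rational, and polynomial time always includes a polynomial dependence on their bit length. We describe the algorithms in exact arithmetic, with spectral decompositions costing $O(N^3)$ operations (see Remark~\ref{rem:prec}). Throughout, $q:=p/2$.

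\subsection{Gaussian Moments and Tails}

For $2<p<\infty$ put
\begin{equation}
\tau_j:=\big(\E\chi_j^{2q}\big)^{1/q}=2\left(\frac{\Gamma(j/2+q)}{\Gamma(j/2)}\right)^{1/q}>j,
\qquad\text{so that}\qquad \rho_{p,s}^2=\sup_{j\ge1}\frac{\tau_j}{j+s}.
\end{equation}
The following elementary facts are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:basic}
Let $s\ge0$ and $j\ge1$ be integers.
\begin{enumerate}
\item $\rho_{p,0}=\gamma_p$.
\item If $s<q-1$, then $\rho_{p,s}>1$. If $s\ge q-1$, then $\rho_{p,s}=1$ and $\frac{\tau_j}{j+s}\le1-\frac1{2(j+s)^2}$.
\item Let $M\ge2$ and $L:=\ln(2M)$. There is an explicit $p\in[2L,\,2(L+s+1)]$ for which $(\sqrt2M)^{1/p}\rho_{p,s}\le\rho_{\infty,s}$.
\item Let ${\bf g}$ be a centered Gaussian vector in $\R^j$ with $\E\|{\bf g}\|_2^2=j$, and let $\Lambda\ge j$. Then, for an absolute constant $c>0$,
\[
\Prob\big[\|{\bf g}\|_2^2\ge\Lambda\big]\ge c\,\Lambda^{-2}e^{-\mathcal I(j,\Lambda)},\qquad\text{where}\quad
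\mathcal I(j,\Lambda):=\tfrac12\big(\Lambda-j-j\ln(\Lambda/j)\big).
\]
\end{enumerate}
\end{lem}

To transfer such tail bounds to sums of random signs we use the bounded case of the main theorem of \cite{Zaitsev}.

\begin{thm}[Zaitsev]\label{thm:Z}
Let $\boldsymbol\xi$ be a finite sum of independent centered random vectors in $\R^j$, each of norm at most $\beta$. Let ${\bf g}$ be a centered Gaussian vector with the same covariance as $\boldsymbol\xi$. Then, for every Borel set $B\subseteq\R^j$ and every $t>0$,
\[
\Prob[{\bf g}\in B]\le\Prob[{\rm dist}(\boldsymbol\xi,B)\le t]+Cj^{5/2}\exp\big(-t/(Cj^{5/2}\beta)\big),
\]
where $C$ is an absolute constant.
\end{thm}

\subsection{The Convex Relaxation}

The next lemma is the relaxation of \cite{VVYZ,DTV}, written so as to allow an offset.

\begin{lem}\label{lem:relax}
Let $2<p<\infty$ and $\epsilon>0$. In time polynomial in the input size, $p$ and $1/\epsilon$, one can find ${\bf c}\in\R^N$ and a matrix $0\preceq Y\preceq I$ with $\tr Y=N-n$ such that
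\[
\Big(\sum_{i=1}^M\big(({\bf p}_i-{\bf c})^\T Y({\bf p}_i-{\bf c})\big)^q\Big)^{1/q}\le(1+\epsilon)\,d_n^{(p)}(P)^2 .
\]
\end{lem}

\noindent\textit{Proof:} Minimize the $\ell_q$-norm of $({\bf p}_i^\T Y{\bf p}_i-2{\bf y}^\T{\bf p}_i+\omega)_{i\le M}$ subject to
\[
\begin{pmatrix}Y&{\bf y}\\{\bf y}^\T&\omega\end{pmatrix}\succeq0,\qquad Y\preceq I,\qquad\tr Y=N-n,\qquad\omega\le(M+1)^2\max_i\|{\bf p}_i\|_2^2 .
\]
An optimal affine subspace $\mathcal S+{\bf a}$, with ${\bf a}\perp\mathcal S$, gives the feasible point $(I-\Pi_{\mathcal S},{\bf a},\|{\bf a}\|_2^2)$ of value $d_n^{(p)}(P)^2$. This value is at least $d_n^{(2)}(P)^2/M$. Since $d_n^{(2)}(P)^2$ dominates a nonzero eigenvalue of the rational scatter matrix of $P$, it is at least $2^{-{\rm poly}}$. The ellipsoid method \cite{GLS} therefore finds a feasible point of value at most $(1+\epsilon)d_n^{(p)}(P)^2$ in polynomial time. By the Schur complement, ${\bf y}=Y{\bf c}$ and $\omega\ge{\bf c}^\T Y{\bf c}$ for some ${\bf c}$, and the claim follows. \qed

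\subsection{The Clause--Variable Game}

In a \textit{3SAT-5 formula} every clause involves three distinct variables and every variable occurs in five clauses. The associated game draws a uniform clause $C$ and a uniform variable $y$ of $C$. One player sees $C$ and names one of its seven satisfying assignments. The other sees $y$ and names a bit. They win if they agree on $y$. The PCP theorem and the parallel repetition theorem \cite{Raz} give the following; see \cite[Section~2]{Feige}.

\begin{thm}[Feige, Raz]\label{thm:PCP}
There is a constant $\theta_0<1$ for which it is NP-hard to distinguish satisfiable 3SAT-5 formulas (YES instances) from those for which, for every $k$, the $k$-fold parallel repetition of the game cannot be won with probability above $\theta_0^k$ (NO instances).
\end{thm}

\section{Dimensionality Reduction Results}\label{sec:red}

The core of this section is the following statement: a matrix $0\preceq Y\preceq I$ of trace at least $\tau_j$ can be rounded to an orthogonal projection of rank $j$ at essentially no cost. To see where $\tau_j$ comes from, consider Gaussian data in very high dimension. Let $Z$ be $\lambda$ times a projection of rank $j$, plus a remainder of trace $b$ spread evenly over the other directions. Then ${\bf x}^\T Z{\bf x}$ behaves like $\lambda\chi_j^2+b$, and the cost of $Z$ is
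\begin{equation}
w(\lambda,b):=\E(\lambda\chi_j^2+b)^q .
\end{equation}
A level curve of $w$ joins the fractional solution $(0,\tau_j)$ to the projection $(1,0)$. We will show that the trace allowed by this curve is enough for every data set.

Fix $1\le j<N$ and $0<\epsilon<1/2$. For $\lambda\in[0,1]$ define $\varphi(\lambda)\ge0$ and $\delta(\lambda)$ by
\begin{equation}
w(\lambda,\varphi(\lambda))=\tau_j^q,\qquad\delta(\lambda):=\varphi(\lambda)-(1-\lambda)j .
\end{equation}
These functions are continuous on $[0,1]$ and smooth on $(0,1)$, with $\delta(0)=\tau_j-j$ and $\delta(1)=0$. In the next two lemmas, $O(\cdot)$ hides factors bounded by a fixed polynomial in $N$, $q$, $1/(q-1)$ and $1/\epsilon$.

\begin{lem}\label{lem:curve}
The function $\delta$ is concave, and both $\delta$ and $-\delta'$ take values in $[0,2(q-1)]$. On $[\frac1{2N},1-\frac\epsilon2]$ its second and third derivatives are $O(1)$. Moreover, let $0<\lambda<1$ and $1\le J\le j$, and set
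\begin{equation}\label{eq:bhS}
b:=(1-\lambda)J+\delta(\lambda),\qquad h:=J-\delta'(\lambda),\qquad S:=\lambda h+b .
\end{equation}
Then
\begin{equation}\label{eq:ode}
\delta'(\lambda)+2(q-1)\frac{\lambda h}{S}+\frac{2\lambda^2b}{S^2}\,\delta''(\lambda)\le0 .
\end{equation}
\end{lem}

\noindent\textit{Proof:} As $w$ is convex and increasing, $\varphi$ and $\delta$ are concave. Suppose first that $J=j$, so that $b=\varphi$ and $h=-\varphi'=w_\lambda/w_b$. For $X=\chi_j^2$, integration by parts gives $\E[(X-j)f(X)]=2\E[Xf'(X)]$. Taking $f(X)=(\lambda X+b)^{q-1}$ yields $w_\lambda=jw_b+2\lambda w_{\lambda b}$, that is,
\begin{equation}\label{eq:stein}
-\delta'=2\lambda\,w_{\lambda b}/w_b .
\end{equation}
Since $w$ is homogeneous of degree $q$, we also have
\begin{equation}\label{eq:euler}
Sw_b=qw,\qquad\lambda w_{\lambda\lambda}+bw_{\lambda b}=(q-1)hw_b,\qquad\lambda w_{\lambda b}+bw_{bb}=(q-1)w_b .
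\end{equation}
The second derivatives of $w$ are nonnegative. So \eqref{eq:stein} and the last identity give $0\le-\delta'\le2(q-1)$, and the bound on $\delta$ follows from $\delta(1)=0$. In particular $S\le N+4q$. Differentiating under the expectation shows that $|\partial_\lambda^i\partial_b^kw|\le q^{i+k}\lambda^{-i}b^{-k}w$ for $i+k\le3$. On the stated interval $b\ge\epsilon/2$, so all of these derivatives are $O(w_b)$. Implicit differentiation now bounds $\delta''$ and $\delta'''$.

Differentiating $w(\lambda,\varphi(\lambda))=\tau_j^q$ twice gives $w_{\lambda\lambda}-2hw_{\lambda b}+h^2w_{bb}+\delta''w_b=0$. Multiply this by $\lambda b$ and eliminate $w_{\lambda\lambda}$ and $w_{bb}$ using \eqref{eq:euler}. The result is
\[
S^2w_{\lambda b}=\big((q-1)hS+\lambda b\,\delta''\big)w_b .
\]
By \eqref{eq:stein}, equality holds in \eqref{eq:ode} when $J=j$.

It remains to see that the left side of \eqref{eq:ode} is nondecreasing in $J$. The difference $S-h=\delta+(1-\lambda)\delta'$ does not depend on $J$, and it is at least $\delta(1)=0$ by concavity. Hence $h/S$ is nondecreasing in $J$, and $b/S^2=(1-\lambda h/S)/S$ is nonincreasing. Since $\delta''\le0$, the claim follows. \qed

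\medskip
The rounding takes place in the set
\begin{equation}
\mathcal D:=\big\{Z\in\R^{N\times N}~\big|~0\preceq Z\preceq I,\ \ \tr Z\ge j+\delta(\lambda_j(Z))\big\}.
\end{equation}
As long as $\lambda_j(Z)$ is not close to $1$, one can lower the trace within $\mathcal D$ at a negligible cost.

\begin{lem}\label{lem:step}
There is a $K=O(1)$, $K\ge1$, with the following property. Let $Z\in\mathcal D$ have $\lambda_j(Z)\le1-\epsilon$, and let $0<t\le1/K$. Then there is an explicit random matrix $Z'\in\mathcal D$, taking at most $2N^2$ values, such that $\E\tr Z'\le\tr Z-t^2/K$ and
\begin{equation}\label{eq:step}
\E\big(c+{\bf x}^\T Z'{\bf x}\big)^q\le(1+Kt^3)\big(c+{\bf x}^\T Z{\bf x}\big)^q\qquad\text{for all }{\bf x}\in\R^N,\ c\ge0 .
\end{equation}
\end{lem}

\noindent\textit{Proof:} Choose coordinates in which $Z={\rm diag}(z_1,\dots,z_N)$ with $z_1\ge\dots\ge z_N$, and let $\lambda:=z_j$. Since $\tr Z\ge j$ and $Z\preceq I$, we have $\lambda\ge1/N$. Let $\mathcal J:=\{i\le j~|~z_i<\lambda+t\}$ and $J:=|\mathcal J|\ge1$, and define $b,h,S$ by \eqref{eq:bhS}. Note that $b\ge\epsilon J$, and so
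\[
\tilde b:=\sum_{l>j}z_l\ge j+\delta(\lambda)-(j-J)-J(\lambda+t)=b-Jt\ge(1-t/\epsilon)\,b .
\]
Put $\beta_l:=z_l/\tilde b$ for $l>j$, and
\[
A:=\sum_{i\in\mathcal J}{\bf e}_i{\bf e}_i^\T,\qquad B:=\sum_{l>j}\beta_l\,{\bf e}_l{\bf e}_l^\T,\qquad
\kappa:=\frac{2\lambda^3b}{S^2},\qquad\nu:=\lambda-\frac{(q-1)\kappa}{\lambda}.
\]
The numbers $h$, $\kappa$, $1/\kappa$ and $|\nu|$ are all $O(1)$, and
\begin{equation}\label{eq:dom}
Z\succeq(1-t/\epsilon)(\lambda A+bB).
\end{equation}
We use two kinds of moves.
\begin{itemize}
\item \textit{Rotations.} For $i\in\mathcal J$, $l>j$ and either sign, let ${\bf u}:=\cos(t\sqrt{\beta_l})\,{\bf e}_i\pm\sin(t\sqrt{\beta_l})\,{\bf e}_l$ and $Z':=Z+\lambda({\bf u}{\bf u}^\T-{\bf e}_i{\bf e}_i^\T)$. Each rotation has weight $1/2$.
\item \textit{Shifts.} For either sign, let $Z':=Z\pm t(A-JB)+\big(\delta(\lambda\pm t)-\delta(\lambda)\big)B$. This move has weight $\kappa\pm\nu t/2$.
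\end{itemize}
For $K$ large enough the weights are positive, and their sum lies between $1$ and $O(1)$. We choose a move with probability proportional to its weight.

We first check that every move stays in $\mathcal D$. A move changes only the block of $Z$ with indices above $j-J$, and it changes it by $O(t)$. That block has norm at most $1-\epsilon+t$, so $Z'\preceq I$. A rotation preserves the trace, and $Z'$ dominates $\lambda$ times a projection of rank $j$. Hence $Z'\succeq0$ and $\lambda_j(Z')\ge\lambda$. After a shift, $Z'$ is diagonal. Its first $j$ entries are at least $\lambda\pm t$, the others equal $\beta_l(\tilde b+O(t))\ge0$, and $\tr Z'\ge j+\delta(\lambda\pm t)$. As $\delta$ is nonincreasing, $Z'\in\mathcal D$ in both cases.

Now fix ${\bf x}$ and $c$, and write
\[
z:=c+{\bf x}^\T Z{\bf x},\qquad\alpha:={\bf x}^\T A{\bf x},\qquad\beta:={\bf x}^\T B{\bf x},\qquad\Delta:={\bf x}^\T(Z'-Z){\bf x}.
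\]
By \eqref{eq:dom} we have $\lambda\alpha+b\beta\le(1+O(t))z$, so $\alpha$ and $\beta$ are $O(z)$. Using $x_i^2\le\alpha$ and $\beta_lx_l^2\le\beta$, we find for rotations and shifts, respectively,
\begin{align*}
\Delta&=\pm2\lambda t\sqrt{\beta_l}\,x_ix_l+\lambda t^2\beta_l(x_l^2-x_i^2)+O(t^3z),\\
\Delta&=\pm t(\alpha-h\beta)+\tfrac12t^2\delta''(\lambda)\beta+O(t^3z).
\end{align*}
In particular $\Delta=O(tz)$, and we may assume that $z>0$. Let $\langle\cdot\rangle$ denote the weighted sum over all moves. Then
\begin{align}
\langle\Delta\rangle&=t^2\big[\lambda(J\beta-\alpha)+\nu(\alpha-h\beta)+\kappa\delta''\beta\big]+O(t^3z),\label{eq:m1}\\
\langle\Delta^2\rangle&=2t^2\big[2\lambda^2\alpha\beta+\kappa(\alpha-h\beta)^2\big]+O(t^3z^2).\label{eq:m2}
\end{align}
The value of $\kappa$ is chosen so that the bracket in \eqref{eq:m2} factors:
\begin{equation}\label{eq:factor}
2\lambda^2\alpha\beta+\kappa(\alpha-h\beta)^2=(\lambda\alpha+b\beta)\,\psi,\qquad\text{where}\quad\psi:=\kappa\Big(\frac\alpha\lambda+\frac{h^2\beta}{b}\Big).
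\end{equation}
Indeed, the square terms agree, and the mixed terms agree because $\kappa S^2=2\lambda^3b$. Next, add $(q-1)\psi$ to the bracket in \eqref{eq:m1}. The coefficient of $\alpha$ vanishes by the choice of $\nu$. The coefficient of $\beta$ is
\[
\lambda(J-h)+(q-1)\frac{\kappa hS}{\lambda b}+\kappa\delta''
=\lambda\Big(\delta'+2(q-1)\frac{\lambda h}{S}+\frac{2\lambda^2b}{S^2}\delta''\Big),
\]
which is nonpositive by \eqref{eq:ode}. We conclude that
\begin{equation}\label{eq:moments}
\langle\Delta\rangle\le-(q-1)t^2\psi+O(t^3z),\qquad\langle\Delta^2\rangle\le2t^2z\psi+O(t^3z^2).
\end{equation}
The terms of order $t^2$ now cancel in Taylor's formula:
\[
\big\langle(z+\Delta)^q-z^q\big\rangle=qz^{q-1}\langle\Delta\rangle+\tfrac12q(q-1)z^{q-2}\langle\Delta^2\rangle+O(t^3z^q)\le O(t^3z^q).
\]
This proves \eqref{eq:step}. Finally, sum the first bound in \eqref{eq:moments} over ${\bf x}={\bf e}_1,\dots,{\bf e}_N$ with $c=0$. The values of $\psi$ add up to at least $\kappa$, so $\langle\tr Z'-\tr Z\rangle\le-(q-1)\kappa t^2+O(t^3)$. The bound on the trace follows for $K$ large enough. \qed

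\medskip
Choosing the best move at each step gives the rounding algorithm.

\begin{lem}\label{lem:round}
Let $F(Z):=\sum_{i=1}^M(c_i+{\bf x}_i^\T Z{\bf x}_i)^q$, where ${\bf x}_i\in\R^N$ and $c_i\ge0$. Suppose that $0\preceq Y\preceq I$ and $\tr Y\ge\tau_j$. Then an orthogonal projection $Q$ of rank $j$ with
\[
F(Q)^{1/q}\le(1+\epsilon)F(Y)^{1/q}
\]
can be found deterministically in time polynomial in $M$, $N$, $q$, $1/(q-1)$ and $1/\epsilon$.
\end{lem}

\noindent\textit{Proof:} We have $N\ge\tau_j>j$, and $Y\in\mathcal D$ because $\delta\le\tau_j-j$. If $F(Y)=0$, the projection onto the top $j$ eigenvectors of $Y$ will do. Otherwise define
\[
\Phi(Z):=\frac{F(Z)}{F(Y)}+\frac\epsilon N\tr Z,\qquad t:=\frac{\epsilon}{3NK^2}.
\]
Start from $Z=Y$, where $\Phi\le1+\epsilon$. While $\lambda_j(Z)\le1-\epsilon$, replace $Z$ by that value of $Z'$ in Lemma~\ref{lem:step} for which $\Phi$ is smallest. Whenever $\Phi(Z)\le2$ we have
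\[
\E\Phi(Z')\le\Phi(Z)+2Kt^3-\frac{\epsilon t^2}{NK}=\Phi(Z)-Kt^3 .
\]
So each step lowers $\Phi\ge0$ by at least $Kt^3$, and there are at most $2/(Kt^3)$ steps. The final matrix has $\lambda_j(Z)>1-\epsilon$ and $F(Z)\le(1+\epsilon)F(Y)$. The projection $Q$ onto its top $j$ eigenvectors satisfies $Q\preceq Z/(1-\epsilon)$, whence $F(Q)^{1/q}\le\frac{1+\epsilon}{1-\epsilon}F(Y)^{1/q}$. Running the procedure with $\epsilon/3$ in place of $\epsilon$ finishes the proof. \qed

\begin{rem}\label{rem:prec}
Exact arithmetic is not essential. The proof of Lemma~\ref{lem:step} is unchanged if the coefficient of $B$ in a shift is overestimated by at most $t^3$. Thus $\delta$ is only needed to inverse polynomial accuracy, which one-dimensional quadrature and bisection provide. The potential drops by an inverse polynomial amount in each step, and $d_n^{(p)}(P)\ge2^{-{\rm poly}}$, so polynomially many bits suffice for the linear algebra.
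\end{rem}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $2<p<\infty$, $s\ge0$ and $\epsilon>0$. There is a deterministic algorithm, running in time polynomial in the input size, $p$, $1/(p-2)$ and $1/\epsilon$, which outputs an $(n+s)$-dimensional affine subspace $\mathcal A$ with
\begin{equation}
d^{(p)}(P,\mathcal A)\le(1+\epsilon)\,\rho_{p,s}\cdot d_n^{(p)}(P).
\end{equation}
If $s\ge p/2-1$, it achieves $d^{(p)}(P,\mathcal A)\le d_n^{(p)}(P)$.
\end{thm}

\noindent\textit{Proof:} Take ${\bf c}$ and $Y$ from Lemma~\ref{lem:relax}. Let $k:=N-n-s$ and
\[
r:=\max_{1\le j\le k}\frac{\tau_j}{j+s}\le\rho_{p,s}^2 .
\]
Let $\mathcal E$ be the span of the eigenvectors of $rY$ with eigenvalue at least $1$. If $\dim\mathcal E\ge k$, let $Q$ project onto a $k$-dimensional subspace of $\mathcal E$, so that $Q\preceq rY$.

Otherwise put $j:=k-\dim\mathcal E$, and let $Y'$ be the restriction of $rY$ to $\mathcal E^\perp$. Then $0\preceq Y'\preceq I$ and $\Pi_{\mathcal E}+Y'\preceq rY$. Since $Y\preceq I$,
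\[
\tr Y'\ge r(N-n-\dim\mathcal E)=r(j+s)\ge\tau_j .
\]
Apply Lemma~\ref{lem:round} to $Y'$ in the space $\mathcal E^\perp$, with ${\bf x}_i=\Pi_{\mathcal E^\perp}({\bf p}_i-{\bf c})$ and $c_i=\|\Pi_{\mathcal E}({\bf p}_i-{\bf c})\|_2^2$. Let $Q$ be the sum of its output and $\Pi_{\mathcal E}$.

In both cases $Q$ is an orthogonal projection of rank $k$. So $\mathcal A:={\bf c}+\ker Q$ has dimension $n+s$, and
\[
d^{(p)}(P,\mathcal A)^2=\Big(\sum_{i=1}^M\big(({\bf p}_i-{\bf c})^\T Q({\bf p}_i-{\bf c})\big)^q\Big)^{1/q}\le(1+\epsilon)^2\,r\cdot d_n^{(p)}(P)^2 .
\]
If $s\ge q-1$, then $r\le1-1/(2N^2)$ by part (2) of Lemma~\ref{lem:basic}. The choice $\epsilon=1/(4N^2)$ then makes $(1+\epsilon)^2r\le1$. \qed

\begin{rem}\label{rem:contain}
A subspace $\mathcal A$ with factor $C$ contains an $n$-dimensional subspace with factor $\sqrt{1+C^2}$, and so it is a dimensionality reduction in the sense of \cite{IK}. To see this, let $\mathcal H$ be an optimal $n$-dimensional affine subspace. For every ${\bf x}$,
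\[
\|{\bf x}-\Pi_{\mathcal A}\Pi_{\mathcal H}{\bf x}\|_2^2\le\|{\bf x}-\Pi_{\mathcal A}{\bf x}\|_2^2+\|{\bf x}-\Pi_{\mathcal H}{\bf x}\|_2^2 .
\]
By the triangle inequality in $\ell_q$, any $n$-dimensional affine subspace of $\mathcal A$ containing $\Pi_{\mathcal A}\mathcal H$ has the stated fit.
\end{rem}

When speed matters more than the optimal factor, the convex program can be replaced by a few weighted least-squares problems. The next algorithm adapts the averaged fixed-point iteration of \cite{CCLY} for the John ellipsoid. It uses the ridge parameter of \cite{CMM} and the exponent of Lewis weights \cite{CP}.

\begin{thm}\label{thm:fast}
Let $2<p\le\infty$, and let $P$ be symmetric with $M\ge N$. In $O(MN^2\log M)$ operations one can deterministically compute nested subspaces $\mathcal S_0\subset\mathcal S_1\subset\cdots$, with $\dim\mathcal S_s=n+s$, such that
\[
d^{(p)}(P,\mathcal S_s)\le2\sqrt{1+\frac n{s+1}}\cdot d_n^{(p)}(P)\qquad\text{for all }0\le s<N-n .
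\]
\end{thm}

\noindent\textit{Proof:} Discard any zero points, write $d:=d_n^{(p)}(P)$, and read $1/q$ as $0$ if $p=\infty$. Let $T:=\lceil\log_2M\rceil$ and $\pi_{0,i}:=1/M$. For $t=0,\dots,T-1$ compute
\[
G_t:=\sum_{i=1}^M\pi_{t,i}^{1-1/q}\,{\bf p}_i{\bf p}_i^\T,\qquad
\mu_t:=\frac1n\sum_{l>n}\lambda_l(G_t),\qquad
\ell_{t,i}:={\bf p}_i^\T(G_t+\mu_tI)^{-1}{\bf p}_i ,
\]
and let $\pi_{t+1}$ be the probability vector proportional to $(\pi_{t,i}^{1-1/q}\ell_{t,i})_i$. All weights stay positive, so $\mu_t>0$ because $d>0$. The normalizing constant is $\tr\big(G_t(G_t+\mu_tI)^{-1}\big)\le2n$, and therefore
\begin{equation}\label{eq:lev}
\ell_{t,i}\le2n\cdot\frac{\pi_{t+1,i}}{\pi_{t,i}}\cdot\pi_{t,i}^{1/q}.
\end{equation}
Let bars denote averages over $t<T$. Put $H:=\bar G+\bar\mu I$, and let $\mathcal S_s$ be spanned by the top $n+s$ eigenvectors of $H$.

The function $1/({\bf x}^\T H^{-1}{\bf x})=\min\{{\bf y}^\T H{\bf y}~|~{\bf x}^\T{\bf y}=1\}$ is concave in $H$. Hence ${\bf p}_i^\T H^{-1}{\bf p}_i$ is at most the harmonic mean of the $\ell_{t,i}$, and so at most their geometric mean. The ratios in \eqref{eq:lev} telescope, which gives
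\[
{\bf p}_i^\T H^{-1}{\bf p}_i\le2nM^{1/T}\bar\pi_i^{1/q}\le4n\,\bar\pi_i^{1/q}.
\]
Next, let $Q$ project onto the orthogonal complement of an optimal linear subspace. H\"older's inequality gives $\tr(QG_t)\le d^2$ for all $t$. Thus $\bar\mu\le d^2/n$ and $\sum_{l>n}\lambda_l(\bar G)\le d^2$, so that $\lambda_{n+s+1}(H)\le d^2/(s+1)+d^2/n$. Consequently
\[
\|{\bf p}_i-\Pi_{\mathcal S_s}{\bf p}_i\|_2^2\le\lambda_{n+s+1}(H)\cdot{\bf p}_i^\T H^{-1}{\bf p}_i\le4\Big(1+\frac n{s+1}\Big)d^2\,\bar\pi_i^{1/q}.
\]
Taking $\ell_q$-norms proves the bound. Each of the $T$ rounds costs $O(MN^2)$ operations. \qed

\section{An Optimal Algorithm for $p=\infty$ Subspace Approximation}\label{sec:inf}

The runtime in Theorem~\ref{thm:main} is polynomial in $p$. We may therefore treat $p=\infty$ by passing to a suitable finite exponent.

\begin{thm}\label{thm:inf}
There is a deterministic polynomial-time algorithm which, given $P$, $n$ and $s\ge0$, outputs an $(n+s)$-dimensional affine subspace $\mathcal A$ with
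\begin{equation}
d^{(\infty)}(P,\mathcal A)\le\rho_{\infty,s}\cdot d_n^{(\infty)}(P)\le\sqrt{1+\frac{2\ln(2M)}{s+1}}\cdot d_n^{(\infty)}(P).
\end{equation}
\end{thm}

\noindent\textit{Proof:} Take $p$ from part (3) of Lemma~\ref{lem:basic}, so that $2\ln4\le p=O(N+\log M)$. Run the algorithm of Theorem~\ref{thm:main} with $1+\epsilon=2^{1/(2p)}$. Since $d_n^{(p)}(P)\le M^{1/p}d_n^{(\infty)}(P)$, its output satisfies
\[
d^{(\infty)}(P,\mathcal A)\le d^{(p)}(P,\mathcal A)\le(\sqrt2M)^{1/p}\rho_{p,s}\cdot d_n^{(\infty)}(P)\le\rho_{\infty,s}\cdot d_n^{(\infty)}(P).
\]
The second inequality of the theorem is $x/(1-e^{-x})\le1+x$. \qed

\begin{rem}
For symmetric $P$ one may first project onto the $2n$-dimensional subspace $\mathcal S_n$ of Theorem~\ref{thm:fast}, and then apply Theorem~\ref{thm:inf} inside $\mathcal S_n$ with $s=0$. Projection does not increase $d_n^{(\infty)}$, so by Pythagoras the overall factor is at most $\sqrt{9+2\ln(2M)}$. This is still asymptotically optimal, and the expensive stage now runs in dimension $2n$.
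\end{rem}

\section{Matching Hardness Results}\label{sec:hard}

Following \cite{GRSW,BRS}, we encode assignments by a linear subspace of block vectors. A satisfying assignment gives a vector whose blocks are coordinate vectors, while in a NO instance every vector of the subspace has small entries in most blocks. Testing the blocks against sign vectors then separates the two cases. The cited papers obtain such a subspace from Smooth Label Cover, whose size has an exponent polynomial in the inverse of the error. That is too large for a sharp result when $p=\infty$. We show that a plain tensor power works, with an exponent that is only logarithmic.

Fix a 3SAT-5 formula with clause set $\mathcal C$, and let $\ell:=|\mathcal C|$. For a finite set $V$, we equip the space of block vectors ${\bf u}=({\bf u}_v)_{v\in V}$ with the inner product $\langle{\bf u},{\bf u}'\rangle:=\E_v\,{\bf u}_v^\T{\bf u}'_v$, where $v$ is uniform, and with the corresponding norm $\|\cdot\|$. This is a multiple of the standard norm, so approximation factors are unaffected.

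\begin{lem}\label{lem:tensor}
There is an absolute constant $\vartheta<1$ with the following property. Let $k,m\ge1$, $V:=\mathcal C^k$ and $R:=7^km$. In time polynomial in $|V|R$ one can construct a rational subspace $\mathcal H\subseteq(\R^R)^V$, with $\dim\mathcal H>m$, such that:
\begin{enumerate}
\item For a YES instance, $\mathcal H$ contains $m$ orthonormal vectors all of whose blocks are standard basis vectors of $\R^R$.
\item For a NO instance, $\E_v\|{\bf u}_v\|_\infty\le\sqrt m\,\vartheta^k\|{\bf u}\|$ for all ${\bf u}\in\mathcal H$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} It suffices to treat $m=1$. The general case follows by taking the direct sum of $m$ copies, with the blocks at each $v$ concatenated, and applying the Cauchy--Schwarz inequality.

For ${\bf u}\in(\R^7)^{\mathcal C}$, index the entries of ${\bf u}_C$ by the satisfying assignments $\alpha$ of $C$. For a variable $y$ of $C$, let $\pi_{C,y}:\R^7\to\R^{\{0,1\}}$ be the linear map with ${\bf e}_\alpha\mapsto{\bf e}_{\alpha(y)}$. Let $\mathcal H_1$ consist of those ${\bf u}$ for which $\pi_{C,y}{\bf u}_C$ depends only on $y$. There are $8$ equations for each of the $3\ell/5$ variables, so $\dim\mathcal H_1>2\ell$. We set $\mathcal H:=\mathcal H_1^{\otimes k}$. A satisfying assignment gives a vector of $\mathcal H_1$ whose blocks are basis vectors, and its $k$-th tensor power proves (1).

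For (2), define self-adjoint operators $G$ and $W$ on $(\R^7)^{\mathcal C}$ by
\[
\langle{\bf u},G{\bf u}\rangle:=\E_y\E_{C\ni y}\|\pi_{C,y}{\bf u}_C\|_2^2,\qquad
\langle{\bf u},W{\bf u}\rangle:=\E_y\big\|\E_{C\ni y}\,\pi_{C,y}{\bf u}_C\big\|_2^2 .
\]
At most four assignments share a value of $y$, so $0\preceq W\preceq G\preceq4I$. Also, $G-W$ vanishes on $\mathcal H_1$. Thus $I-\frac14(G-W)$ is positive semidefinite and acts as the identity on $\mathcal H_1$, so it dominates $\Pi_{\mathcal H_1}$. With $D:=I-\frac14G$ we obtain
\begin{equation}\label{eq:tensor}
\Pi_{\mathcal H}\preceq\big(D+\tfrac14W\big)^{\otimes k}=\sum_{T\subseteq\{1,\dots,k\}}4^{-|T|}\;W^{\otimes T}\otimes D^{\otimes T^c}.
\end{equation}
The operator $D$ is block diagonal, with entries
\[
D_C(\alpha,\alpha')={\bf 1}[\alpha=\alpha']-\tfrac14\Prob_{y\in C}[\alpha(y)=\alpha'(y)].
\]
All of them have absolute value at most $3/4$.

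Let ${\bf a}$ have blocks ${\bf a}_v=\pm{\bf e}_{\alpha^v}$, where $\alpha^v=(\alpha^v_1,\dots,\alpha^v_k)$ lists assignments to the clauses of $v$. Fix $T$, and draw $v,v'\in V$ as follows, independently for each coordinate $i$. If $i\notin T$, let $v_i=v_i'$ be a uniform clause. If $i\in T$, draw a uniform variable $y_i$, and then independent uniform clauses $v_i,v_i'$ containing it. Expanding the tensor product gives
\[
\big\langle{\bf a},(W^{\otimes T}\otimes D^{\otimes T^c}){\bf a}\big\rangle\le(3/4)^{k-|T|}\;\Prob\big[\alpha^v_i(y_i)=\alpha^{v'}_i(y_i)\text{ for all }i\in T\big].
\]
Condition on the coordinates outside $T$. The event on the right then says that a certain strategy wins the $|T|$-fold game: the first player answers according to $\alpha^v$, and the second draws $v'$ privately and answers according to $\alpha^{v'}$. By Theorem~\ref{thm:PCP} its probability is at most $\theta_0^{|T|}$. Summing in \eqref{eq:tensor} yields $\|\Pi_{\mathcal H}{\bf a}\|^2\le\vartheta^{2k}$, where $\vartheta^2:=(3+\theta_0)/4$.

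Finally, given ${\bf u}\in\mathcal H$, choose ${\bf a}$ with ${\bf a}_v^\T{\bf u}_v=\|{\bf u}_v\|_\infty$ for all $v$. Then $\E_v\|{\bf u}_v\|_\infty=\langle\Pi_{\mathcal H}{\bf a},{\bf u}\rangle\le\vartheta^k\|{\bf u}\|$. \qed

\medskip
Both reductions use the following point set. Choose $j\ge1$, apply Lemma~\ref{lem:tensor} with $m=j+s$, and choose $\mathcal X\subseteq\{\pm1\}^R$ with $\mathcal X=-\mathcal X$. For $v\in V$ and $\bs\in\mathcal X$, let ${\bf p}_{v,\bs}\in\mathcal H$ be the rational vector with $\langle{\bf p}_{v,\bs},{\bf u}\rangle=\bs^\T{\bf u}_v$ for all ${\bf u}\in\mathcal H$. Set
\begin{equation}\label{eq:instance}
P:=\{{\bf p}_{v,\bs}~|~v\in V,\ \bs\in\mathcal X\},\qquad n:=\dim\mathcal H-j-s .
\end{equation}

\begin{lem}\label{lem:instance}
For a YES instance, some $n$-dimensional linear subspace is at distance $\sqrt{j+s}$ from every ${\bf p}_{v,\bs}$. For any instance and any $(n+s)$-dimensional linear subspace $\mathcal S$, there are orthonormal ${\bf u}^1,\dots,{\bf u}^j\in\mathcal H$ such that
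\[
{\rm dist}({\bf p}_{v,\bs},\mathcal S)\ge\|U_v^\T\bs\|_2\quad\text{for all }v,\bs,\qquad\text{where }U_v:=({\bf u}^1_v,\dots,{\bf u}^j_v)\in\R^{R\times j}.
\]
\end{lem}

\noindent\textit{Proof:} Each point has inner product $\pm1$ with each of the $j+s$ vectors in part (1) of Lemma~\ref{lem:tensor}. Their orthogonal complement in $\mathcal H$ proves the first claim. For the second, choose the ${\bf u}^i$ in $\mathcal H\cap\mathcal S^\perp$, which has dimension at least $j$. \qed

\medskip
Since $P$ is symmetric, lower bounds for linear subspaces also hold for affine ones.

\begin{thm}\label{thm:hardp}
Fix $2<p<\infty$, $s\ge0$ and $C<\rho_{p,s}$. Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm has factor $C$ with $s$ extra dimensions.
\end{thm}

\noindent\textit{Proof:} Choose $j$ and $\epsilon\in(0,1)$ with $(1-\epsilon)^{3/2}\sqrt{\tau_j/(j+s)}>C$. Use \eqref{eq:instance} with $\mathcal X=\{\pm1\}^R$ and a large constant $k$, so that the instance has polynomial size. For a YES instance, $M^{-1/p}d_n^{(p)}(P)\le\sqrt{j+s}$.

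For a NO instance we claim that every unit vector ${\bf u}\in\mathcal H$ satisfies
\begin{equation}\label{eq:onedim}
\big(\E_{v,\bs}|\bs^\T{\bf u}_v|^p\big)^{1/p}\ge(1-\epsilon)^{3/2}\gamma_p .
\end{equation}
Let $f(v):=(\E_{\bs}|\bs^\T{\bf u}_v|^p)^{1/p}\ge\|{\bf u}_v\|_2$. We may assume that $\E f^p\le\gamma_p^p$. By the central limit theorem and Fatou's lemma there is a $\zeta>0$, depending only on $p$ and $\epsilon$, such that $f(v)\ge(1-\epsilon)\gamma_p\|{\bf u}_v\|_2$ outside the set $B:=\{v~|~\|{\bf u}_v\|_\infty>\zeta\|{\bf u}_v\|_2\}$. Lemma~\ref{lem:tensor} gives $\E[{\bf 1}_B\|{\bf u}_v\|_2]\le\sqrt{j+s}\,\vartheta^k/\zeta$. So, by H\"older's inequality,
\[
\E\big[{\bf 1}_B\|{\bf u}_v\|_2^2\big]\le\big(\sqrt{j+s}\,\vartheta^k/\zeta\big)^{\frac{p-2}{p-1}}\,\gamma_p^{\frac p{p-1}}\le\epsilon
\]
once $k$ is large enough. Hence $(\E f^p)^{2/p}\ge\E f^2\ge(1-\epsilon)^3\gamma_p^2$, which is \eqref{eq:onedim}.

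Now let $\mathcal S$ and $U_v$ be as in Lemma~\ref{lem:instance}, and let ${\bf g}$ be a standard Gaussian vector in $\R^j$. Applying \eqref{eq:onedim} to $\sum_ig_i{\bf u}^i$, whose norm is $\|{\bf g}\|_2$, we get
\[
\gamma_p^p\;\E_{v,\bs}\|U_v^\T\bs\|_2^p=\E_{\bf g}\E_{v,\bs}|\bs^\T U_v{\bf g}|^p\ge(1-\epsilon)^{3p/2}\gamma_p^p\;\E\chi_j^p .
\]
Therefore $M^{-1/p}d^{(p)}(P,\mathcal S)\ge(1-\epsilon)^{3/2}\sqrt{\tau_j}>C\sqrt{j+s}$. An algorithm with factor $C$ would thus distinguish the two cases of Theorem~\ref{thm:PCP}. \qed

\medskip
For $p=\infty$ the number of points enters the factor, and so $\mathcal X$ must be chosen as small as possible.

\begin{thm}\label{thm:hardinf}
Let $p=\infty$ and fix $\epsilon_0\in(0,1)$. Let $s=s(M)=O(\log M)$ be computable in time polynomial in $M$. Unless every problem in NP can be solved in deterministic quasi-polynomial time, no polynomial-time algorithm has factor $(1-\epsilon_0)\rho_{\infty,s}$ with $s$ extra dimensions.
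\end{thm}

\noindent\textit{Proof:} Fix a small rational $\epsilon>0$, and assume that the number of clauses $\ell$ is large. Let $M:=2^{\lceil\log_2\ell\rceil^2}$, $L:=\ln(2M)$ and $s:=s(M)$. Define
\[
x:=\frac{2(1-\epsilon)L}{s+1},\qquad r:=\frac{x}{1-e^{-x}},\qquad\theta:=r-x=re^{-x},\qquad m_0:=\frac{s+1}{1-\theta},\qquad\Lambda:=rm_0 .
\]
Since $r/x$ decreases in $x$, we have $r\ge(1-\epsilon)\rho_{\infty,s}^2$. From $\theta=x/(e^x-1)\le1/(1+x/2)$ and $s=O(L)$ we get $\Lambda\le(1+x)(1+2/x)(s+1)=O(L)$. Also, $\Lambda-\theta m_0=xm_0\ge L$. Choose an integer $j$ with $\theta m_0\le j\le\theta m_0+1+\epsilon$. Then $1\le j\le\Lambda$ and $j+s\le(1+\epsilon)m_0$. As $\mathcal I(\cdot,\Lambda)$ decreases on $(0,\Lambda]$,
\begin{equation}\label{eq:rate}
\mathcal I(j,\Lambda)\le\mathcal I(\theta m_0,rm_0)=\tfrac12m_0(1-\theta)x=(1-\epsilon)L .
\end{equation}
Choose $k=O(\log L)$ with $\sqrt{j+s}\,\vartheta^k\le L^{-7}$. Then $R=L^{O(1)}$ and $|V|=\ell^k=M^{o(1)}$.

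We now construct $\mathcal X$. Call $U'\in[-1,1]^{R\times j}$ a \textit{grid matrix} if its entries are multiples of $1/(Rj)$. Let $\mathcal F$ be the family of all sets of the form $\{\bs\in\{\pm1\}^R~|~\|U'^\T\bs\|_2\ge t\}$, with $U'$ a grid matrix and $t\in\R$, which have density at least $M^{\epsilon/2-1}$. There are at most $2^R(2Rj+1)^{Rj}$ of them. Repeatedly pick a sign vector lying in as many as possible of the sets not yet hit. This takes time $2^{L^{O(1)}}$, and it hits all of $\mathcal F$ with at most $1+M^{1-\epsilon/2}\ln|\mathcal F|$ vectors. Add the rows of a Hadamard matrix of order between $R$ and $2R$, cut to length $R$, and close the set under negation. The result is $\mathcal X$. Averaging over the Hadamard rows shows that
\begin{equation}\label{eq:had}
\max_{\bs\in\mathcal X}\|U^\T\bs\|_2\ge\|U\|_F\qquad\text{for all }U\in\R^{R\times j}.
\end{equation}
We have $|V||\mathcal X|\le M^{1-\epsilon/2+o(1)}$, so the instance \eqref{eq:instance} can be padded with zero vectors to exactly $M$ points. For a YES instance, $d_n^{(\infty)}(P)\le\sqrt{j+s}\le\sqrt{(1+\epsilon)m_0}$.

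Consider a NO instance, and let $\mathcal S$ and $U_v$ be as in Lemma~\ref{lem:instance}. We claim that
\begin{equation}\label{eq:no}
d^{(\infty)}(P,\mathcal S)\ge\sqrt{1-\epsilon}\,\big(\sqrt\Lambda-3\big).
\end{equation}
By \eqref{eq:had} we may assume that $\|U_v\|_F^2\le\Lambda$ for all $v$. By Lemma~\ref{lem:tensor} and Markov's inequality, the fraction of $v$ for which $U_v$ has an entry of size above $L^{-5}$ is at most $jL^{-2}$. These $v$ contribute at most $\Lambda jL^{-2}\le\epsilon j$ to $\E_v\|U_v\|_F^2=j$. So some other $v$ has $\|U_v\|_F^2\ge(1-\epsilon)j$. For this $v$ put $U:=\sqrt j\,U_v/\|U_v\|_F$. Its entries have size at most $2L^{-5}$.

For uniform $\bs\in\{\pm1\}^R$, the vector $U^\T\bs$ is a sum of independent centered vectors of norm at most $2\sqrt jL^{-5}$, and its covariance has trace $j=O(L)$. Theorem~\ref{thm:Z} with $t=1$, part (4) of Lemma~\ref{lem:basic} and \eqref{eq:rate} give
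\[
\Prob\big[\|U^\T\bs\|_2\ge\sqrt\Lambda-1\big]\ge c\,\Lambda^{-2}e^{-(1-\epsilon)L}-e^{-\Omega(L^2)}\ge M^{\epsilon/2-1}.
\]
A nearest grid matrix $U'$ has $\|(U-U')^\T\bs\|_2\le1$ for all $\bs$. Hence the set where $\|U'^\T\bs\|_2\ge\sqrt\Lambda-2$ belongs to $\mathcal F$, and it contains some $\bs\in\mathcal X$. This $\bs$ has $\|U^\T\bs\|_2\ge\sqrt\Lambda-3$, which proves \eqref{eq:no}.

Since $\Lambda=rm_0\ge L$, the ratio between the bounds for NO and YES instances is at least $(1-O(\epsilon))\sqrt r\ge(1-O(\epsilon))\rho_{\infty,s}$. For small $\epsilon$ this exceeds $(1-\epsilon_0/2)\rho_{\infty,s}$. An algorithm as in the statement would therefore decide the problem of Theorem~\ref{thm:PCP} in time $2^{(\log\ell)^{O(1)}}$. \qed

\begin{rem}
For $s=0$ the proof has $j=1$, so the threshold $(1+o(1))\sqrt{2\ln M}$ already holds for the width of a symmetric point set within its span. In both lower bounds $n$ and $N$ grow with the input; better factors are possible for small $n$. We do not know whether Theorem~\ref{thm:hardinf} holds assuming only ${\rm P}\ne{\rm NP}$, or whether the factors \eqref{eq:rho} can be attained in $\tilde O(MN^2)$ time.
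\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app}

\begin{enumerate}

\item The variable $\chi_j^2$ is a sum of $j$ copies of $\chi_1^2$. Minkowski's inequality gives $\tau_j\le j\tau_1=j\gamma_p^2$, with equality for $j=1$.

\item Stirling's formula gives $\tau_j=j+q-1+O_q(1/j)$ as $j\to\infty$. Hence $\rho_{p,s}\ge1$, and the inequality is strict if $s<q-1$. Now let $s\ge q-1$, so that $s\ge1$. By monotonicity of moments,
\[
\tau_j^{s+1}\le\E\chi_j^{2(s+1)}=\prod_{l=0}^s(j+2l)\le(j+s)^{s+1}\Big(1-\frac{s^2}{(j+s)^2}\Big),
\]
where we paired the factors with indices $l$ and $s-l$. Taking roots and using $s^2/(s+1)\ge1/2$ gives the claim.

\item Put
\[
m:=\frac{s+1}2,\qquad x:=\frac Lm,\qquad r:=\frac x{1-e^{-x}}=\rho_{\infty,s}^2,\qquad\theta:=r-x=re^{-x},\qquad q:=\frac L{1-\theta}.
\]
Since $0<\theta\le1/(1+x/2)$, we have $1<L\le q\le L+s+1$. The ratio $\Gamma(y+\frac12)/(y/e)^y$ increases from $\sqrt\pi$ to $\sqrt{2\pi}$ on $[0,\infty)$, by the standard bound $(\ln\Gamma)'(y+\frac12)>\ln y$. Taking $y=(j-1)/2$, so that $j+s=2(y+m)$, we obtain
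\[
\Big(\frac{\tau_j}{r(j+s)}\Big)^q\le\sqrt2\,e^{f(y)},\qquad
f(y):=-q+y\ln\frac{y+q}y+q\ln\frac{y+q}{r(y+m)}.
\]
Here $f'(y)=u-q/(y+m)$ with $u:=\ln(1+q/y)$. So $f'(y)>0$ exactly when
\[
\frac mq>\frac1u-\frac1{e^u-1}.
\]
The right side is strictly decreasing in $u$, because $2\sinh(u/2)>u$, and hence strictly increasing in $y$. Any critical point of $f$ is therefore its global maximum. At $y=\theta q/x$ we have $y+q=rq/x$, $y+m=q/x$ and $u=x$. So $f'(y)=0$ there, and $f(y)=-q+\theta q=-L$. It follows that $\rho_{p,s}^p\le\sqrt2\,e^{-L}r^q=\rho_{\infty,s}^p/(\sqrt2M)$ for $p=2q$.

\item Write $\|{\bf g}\|_2^2=\sum_i\mu_ig_i^2$, with independent standard normal $g_i$ and $\sum_i\mu_i=j$. The $j$ cyclic shifts of the $g_i$ give $j$ copies of this variable whose average is $\sum_ig_i^2$. A union bound shows that $\Prob[\|{\bf g}\|_2^2\ge\Lambda]\ge\Prob[\chi_j^2\ge\Lambda]/j$. By Stirling's formula $2^{j/2}\Gamma(j/2)=O((j/e)^{j/2})$. So on $[\Lambda,\Lambda+1]$ the density of $\chi_j^2$ is at least a constant times
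\[
\Lambda^{j/2-1}e^{-\Lambda/2}(e/j)^{j/2}=\Lambda^{-1}e^{-\mathcal I(j,\Lambda)}.
\]
Since $j\le\Lambda$, the claim follows. \qed

\end{enumerate}

\end{document}
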